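\documentclass[prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Exact local-moment density and limits on spin-glass order in weakly interacting power-law random banded matrix fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartree-Fock calculations suggest that local moments appear at the Anderson transition of weakly interacting power-law random banded matrix fermions, and that they freeze into a spin glass. Here, we examine both suggestions in the full quantum model, in the thermodynamic limit. We send the Hubbard repulsion $U$ to zero with temperature and field proportional to $U$, and prove that moments occur at order $U$ if and only if the noninteracting states at the Fermi energy are localized. Their density is then $U$ times the density of states times the mean inverse participation ratio. We obtain the magnetization curve in closed form, together with a peak in the many-body density of states that reaches $3/2$ of the noninteracting value. The coefficient of $U$ in the moment density vanishes for hopping exponents $\alpha\le1$ and tends continuously to zero as $\alpha\downarrow1$. For $\alpha\ge1$ and any $U$, we also prove that there is no spin-glass order at positive temperature. Moment formation from typical states thus survives correlations, while glassy order in the insulator can only be a ground-state property.
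\end{abstract}
\maketitle

\section{Introduction}

Disordered conductors often acquire a Curie-like magnetic response near the metal-insulator transition (MIT) \cite{BK}. Rare regions can bind moments already in the metal \cite{MSB,BF}. Quantum interference offers another route, because it amplifies the spin-triplet interaction \cite{Fink}. Neither mechanism is easy to follow across the MIT. The field theory flows to strong coupling, and static mean-field theory omits the fluctuations that can screen a moment.

Zhang and Foster \cite{ZF} studied this problem in the power-law random banded matrix (PRBM) model with a weak Hubbard repulsion $U$. In Hartree-Fock numerics they found that moments grow out of typical Fermi-level states, with a density that rises continuously from the MIT. They also found a peak in the density of states (DOS) and evidence for a spin glass. They asked whether this picture survives correlation effects. A subsequent study in two dimensions is again based on Hartree-Fock theory \cite{ZFM}.

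For an insulator there is an old phenomenological answer \cite{KMH,YAK}. One treats each localized state as an independent Hubbard atom, with a repulsion set by its inverse participation ratio (IPR). This gives a Curie law. In the limit of zero hopping, the atoms are also known to give a DOS plateau raised by a factor $3/2$ \cite{WA}. With nonzero hopping, however, the picture omits interaction terms of the same order in $U$ as those it keeps, and no spectral gap justifies the omission. A recent controlled projection onto localized orbitals requires an isolated narrow band \cite{GG}, and the rigorous localization results of Ref.~\cite{MS} concern the Hartree-Fock equations. We know of no derivation of the atomic picture from the microscopic Hamiltonian at arbitrary localization length, and no proof of a converse.

In this paper, we supply both. At temperatures and fields of order $U$, including zero temperature, the atomic picture is asymptotically exact whenever the Fermi level is localized. Otherwise the response on that scale is at most of Pauli size. No many-body localization is assumed. The proof fixes the occupation of a single orbital from an equilibrium inequality, and then averages over the energy of a single site. A separate argument excludes spin-glass order at positive temperature.

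Sec.~\ref{sec:summary} defines the model and collects the results. Sec.~\ref{sec:tech} develops the low-energy estimates, and Sec.~\ref{sec:moments} applies them on the two sides of the MIT. Spin-glass order is treated in Sec.~\ref{sec:SG}, and open problems in Sec.~\ref{sec:conc}. The Appendix proves the single-particle statements.

\section{Summary of main results}\label{sec:summary}

The model of Ref.~\cite{ZF}, at half filling and in a Zeeman field $B$, is
\begin{equation}\label{H}
H=\sum_{ij,s}h_{ij}c^\dagger_{is}c_{js}+U\sum_i\left(n_{i\up}-\tfrac12\right)\left(n_{i\dn}-\tfrac12\right)-B\sum_i(n_{i\up}-n_{i\dn}).
\end{equation}
The $L$ sites form a ring, $s=\pm1$ labels the spin, and
\begin{equation}
h_{ij}=\mathsf G_{ij}\,a(|i-j|),\qquad a(r)=\min\{1,(b/r)^\alpha\},\qquad \alpha>\tfrac12,\quad b>0 .
\end{equation}
Here $|i-j|$ is the distance on the ring, and $\mathsf G$ is a Gaussian unitary matrix with entries of unit variance. The on-site energies have the standard normal density $p$, with maximum $p_0=(2\pi)^{-1/2}$.

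We write $\E$ for the disorder average and $\langle\cdots\rangle$ for the exact grand-canonical Gibbs state at temperature $T$. By $T=0$ we mean $T\downarrow0$ at fixed $L$. The magnetization is $m=\E\langle n_{0\up}-n_{0\dn}\rangle$. Except in Theorem~\ref{thm:SG}, we set
\begin{equation}\label{scaling}
T=\tau U,\qquad B=xU,
\end{equation}
with $\tau\ge0$ and $x\in\mathbb R$ fixed. The thermodynamic limit is taken first: a remainder $r$ is $o(U)$ if $\lim_{U\downarrow0}\limsup_{L\to\infty}|r|/U=0$. Other limits are understood in the same order.

\subsection{Localization in the non-interacting PRBM model}

Consider $h$ on the infinite chain, with site basis $e_j$ and resolvent $G(z)=(h-z)^{-1}$. Let $\omega=h_{00}$, let $\xi=(h_{j0})_{j\ne0}$, and let $h_\circ$ be $h$ with site $0$ deleted. Then
\begin{equation}\label{schur}
G_{00}(z)=\frac1{\omega-z-\Sigma(z)},\qquad \Sigma(z)=\langle\xi,(h_\circ-z)^{-1}\xi\rangle .
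\end{equation}
The quantity
\begin{equation}
Z(\eta)=1+\eta^{-1}\im\Sigma(i\eta)=1+\|(h_\circ-i\eta)^{-1}\xi\|^2
\end{equation}
is independent of $\omega$. It increases to a limit $Z\in[1,\infty]$ as $\eta\downarrow0$. Following Simon and Wolff \cite{SW}, we call the Fermi level \emph{localized} if $Z<\infty$ almost surely.

In that case, tuning $\omega$ to $\Sigma_0=\langle\xi,h_\circ^{-1}\xi\rangle$ gives $h$ a normalized zero mode $u$, with IPR $P_2$:
\begin{equation}
u=Z^{-1/2}(e_0-h_\circ^{-1}\xi),\qquad P_2=\sum_j|u_j|^4 .
\end{equation}
The DOS per spin and the average over Fermi-level states are
\begin{equation}
\nu=\E\,p(\Sigma_0),\qquad [\,\cdots]_F=\nu^{-1}\,\E[\,p(\Sigma_0)\cdots].
\end{equation}
We define $\NN=\nu[P_2]_F>0$ if the Fermi level is localized, and $\NN=0$ otherwise.

\begin{proposition}\label{prop}
(i) Either $Z<\infty$ almost surely, or $Z=\infty$ almost surely.
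(ii) If $\alpha\le1$, then $Z=\infty$ for every $b$.
(iii) If $\alpha>1$, then $Z<\infty$ for all $b$ below some $b_0(\alpha)>0$.
(iv) For every $b$, $\NN\to0$ as $\alpha\downarrow1$.
\end{proposition}

Parts (ii) and (iii) are supporting facts. They belong to the established phase diagram, in which the states are localized for $\alpha>1$ at every $b$ \cite{Mirlin,EM}. For larger $b$, including the value $b=1$ used in Ref.~\cite{ZF}, we take localization at $\alpha>1$ from that physics literature and do not prove it. (Recent rigorous work treats growing bandwidths \cite{FYY} or nonrandom hopping \cite{JS}.) This input serves only to identify which case of Theorem~\ref{thm:main} applies.

\subsection{Exact results: Local moment formation}

Let $\varrho(dE)$ be the disorder-averaged spectral measure of $c_{0s}$ in the interacting Gibbs state, that is, the tunneling DOS per spin.

\begin{theorem}\label{thm:main}
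Let $\alpha>1/2$ and $b>0$, and assume Eq.~\eqref{scaling}.

(a) Suppose that the Fermi level is localized. Then
\begin{align}
m&=2\nu T\tanh\frac BT\,[\theta\coth\theta]_F+o(U),\qquad \cosh\theta=e^{UP_2/2T}\cosh\frac BT, &&(\tau>0),\label{mT}\\
m&=U\NN\operatorname{sgn}B+2\nu B+o(U), &&(\tau=0).\label{m0}
\end{align}

(b) In the same case, let $\tau>0$ and $B=0$. For every continuous $F$ of compact support,
\begin{equation}\label{dos}
\frac1U\int F(E/U)\,\varrho(dE)\to\nu\int dy\,F(y)\left[\bar n\!\left(y-\tfrac{P_2}2\right)+1-\bar n\!\left(y+\tfrac{P_2}2\right)\right]_F ,
\end{equation}
where $\bar n(\eps)=(e^{P_2/2\tau}+e^{-\eps/\tau})/(2e^{P_2/2\tau}+2\cosh(\eps/\tau))$.

(c) If the Fermi level is not localized, then $|m|\le2p_0|B|+o(U)$ for all $\tau\ge0$.
\end{theorem}

In both cases, therefore,
\begin{equation}\label{order}
\lim_{x\downarrow0}\ \lim_{U\downarrow0}\ \lim_{L\to\infty}\ \frac mU\Big|_{T=0}=\NN ,
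\end{equation}
where either an upper or a lower limit may be used in $L$ and $U$. This identifies $U\NN$ as the density of spin-1/2 moments. The slope of the leading term of Eq.~\eqref{mT} at $B=0$ crosses over from the Pauli value $2\nu$ for $T\gg U$ to the Curie law $U\NN/T$ for $T\ll U$.

The proof shows that a Fermi-level orbital carries a moment over an energy interval of length $UP_2$. The moments thus occupy typical states, weighted by their IPR. By Proposition~\ref{prop}, $\NN$ vanishes for $\alpha\le1$ and has no jump at the MIT. These are exact weak-coupling counterparts of the numerical findings in Ref.~\cite{ZF}.

Letting $\tau\downarrow0$ in Eq.~\eqref{dos} gives the line shape
\begin{equation}
\frac{\varrho(dE)}{dE}\to\nu\left\{1+\tfrac12\,[\one(P_2>|E|/U)]_F\right\}.
\end{equation}
The peak has height $3\nu/2$ however large the localization length is, and its profile measures the distribution of the IPR.

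\subsection{Exact results: Spin-glass order}

Let $\mathbf S_i$ be the spin at site $i$. Let $q=L^{-1}\sum_iS^z_{i,1}S^z_{i,2}$ be the overlap of two independent replicas with the same disorder.

\begin{theorem}\label{thm:SG}
Let $\alpha\ge1$, $B=0$ and $T>0$. There is an absolute constant $C$ such that, for every $U$, $L$ and $i\ne j$,
\begin{equation}
\E\langle S_i^zS_j^z\rangle^2\le\frac{Cb^2}{T^2\ln(1+|i-j|)} .
\end{equation}
Consequently $\E\langle q^2\rangle=O(1/\ln L)$, and the overlap distribution converges to $\delta(q)$.
\end{theorem}

The broad overlap distribution of the zero-temperature Hartree-Fock solutions \cite{ZF} therefore has no equilibrium counterpart at any $T>0$.

\section{Technical details for the low-energy reduction}\label{sec:tech}

Constants $C$ may depend on $\tau$ and $x$, but not on $U$ or $L$. We let $U\downarrow0$ along an arbitrary sequence.

\subsection{Spectral averaging}

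Let $\mu_j$ be the spectral measure of $h$ at site $j$, and put
\begin{equation}
W_j(\eta)=\eta\im G_{jj}(i\eta)=\int\frac{\eta^2\,d\mu_j(\lambda)}{\lambda^2+\eta^2}.
\end{equation}
Eq.~\eqref{schur} gives $\int d\omega\,\im G_{00}(z)=\pi$ for $\im z>0$, and $\im G_{00}(i\eta)\le1/\eta Z(\eta)$. Hence
\begin{equation}\label{avg}
\int d\omega\,\mu_0(d\lambda)=d\lambda,\qquad W_0(\eta)\le\frac1{Z(\eta)},\qquad \E[W_0(\eta)X]\le\pi p_0\eta\,\E X
\end{equation}
for every $X\ge0$ independent of $\omega$. These relations hold on the ring and on the infinite chain. The ring resolvents converge strongly to those of the chain (see the Appendix).

To accommodate a Hartree potential, let $k=h+Uv$, with $v$ any real diagonal matrix such that $|v_i|\le\frac12$. For $\eta\ge U$, the resolvent identity gives $\|(k-i\eta)^{-1}e_j\|\le\frac32\|G(i\eta)e_j\|$. The spectral measures $\mu_j^k$ of $k$ therefore obey
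\begin{equation}\label{compare}
\int\frac{\eta^2d\mu^k_j}{\lambda^2+\eta^2}\le\frac94W_j(\eta),\qquad
\mu_j^k([-\eta,\eta])\le5W_j(\eta),\qquad
\int_{|\lambda|\ge\eta}\frac{d\mu_j^k}{\lambda^2}\le\frac{5W_j(\eta)}{\eta^2}.
\end{equation}

\subsection{Excitations away from the Fermi energy}

We work on the ring. For an orbital $g$, define $c_s(g)=\sum_i\bar g_ic_{is}$ and $n_s(g)=c_s^\dagger(g)c_s(g)$. Then
\begin{equation}\label{eom}
[c_s(g),H]=c_s(kg)-sB\,c_s(g)+UJ_s(g),
\end{equation}
where $J_s(g)=\sum_i\bar g_iJ_{is}$ and $J_{is}=c_{is}(n_{i,-s}-\frac12-v_i)$. The densities of spin $-s$ commute with all operators of spin $s$. As in the Hubbard moment sum rules \cite{HL}, this gives
\begin{equation}\label{Jnorm}
\{J_s(g),J_s(g)^\dagger\}=\sum_i|g_i|^2\left(n_{i,-s}-\tfrac12-v_i\right)^2,\qquad\text{so}\qquad \|J_s(g)\|\le\|g\| .
\end{equation}

Equip operators with the inner product $(A,A')=\langle\{A^\dagger,A'\}\rangle$ and its norm $\|\cdot\|_*$. The Liouvillian $\LL A=[A,H]$ is self-adjoint. The Lehmann representation gives $\langle A^\dagger A\rangle=(A,f(\LL/U)A)$, where $f(y)=1/(e^{y/\tau}+1)$ is a step function if $\tau=0$. In this notation, $\varrho(dE)=\E\,(c_{0s},\one(\LL\in dE)c_{0s})$.

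\begin{lemma}\label{lem:exc}
For $\Delta>0$ and a unit vector $g$ in the range of $\one(k\ge\Delta)$,
\[
\|\one(\LL\le\Delta/2)\,c_s(g)\|_*^2+\langle n_s(g)\rangle\le CU^2/\Delta^2 .
\]
For $g$ in the range of $\one(k\le-\Delta)$, the same holds with $\one(\LL\ge-\Delta/2)$ and $1-n_s(g)$.
\end{lemma}

\begin{proof}
The map $V:g\mapsto c_s(g)$ is an antilinear isometry, and $\|\LL V-Vk\|\le U(1+|x|)$ by Eqs.~\eqref{eom} and \eqref{Jnorm}. We use the Davis-Kahan argument \cite{DK}. Put $Y=\one(\LL\le\Delta/2)\,V\,\one(k\ge\Delta)$. Then
\[
Y=-\int_0^\infty dt\,e^{t\LL}(\LL Y-Yk)e^{-tk},
\]
so $\|Y\|\le2U(1+|x|)/\Delta$. Also $\langle n_s(g)\rangle\le\|Yg\|_*^2+f(\Delta/2U)$, and $f(\Delta/2U)\le(2\tau U/\Delta)^2$. The hole case is identical.
\end{proof}

Let $Q_+$, $Q_0$ and $Q_-$ project onto $k\ge\Delta$, $|k|<\Delta$ and $k\le-\Delta$. Write $c_{is}=c^+_{is}+c^0_{is}+c^-_{is}$, where $c^+_{is}=c_s(Q_+e_i)$ and so on. Define
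\begin{equation}
q_i=\|Q_-e_i\|^2,\qquad \sigma_i^2=\sum_s\left\langle c^{+\dagger}_{is}c^+_{is}+c^-_{is}c^{-\dagger}_{is}\right\rangle .
\end{equation}
Let $\chi_l$ be the eigenvectors of $k$, with eigenvalues $\lambda_l$ and occupations $n_{ls}=\langle n_s(\chi_l)\rangle$. By Lemma~\ref{lem:exc}, mode $l$ is excited out of the Fermi sea with probability at most $CU^2/\lambda_l^2$. The sum of these probabilities over spins and over $|\lambda_l|\ge\Delta$ is $\sum_i\sigma_i^2$.

We will choose $v$ to be translation covariant. Lemma~\ref{lem:exc} and Eqs.~\eqref{avg} and \eqref{compare} then give, for $\Delta\ge U$,
\begin{equation}\label{sigma}
\sigma_i\le CU/\Delta,\qquad \E\,\sigma_0^2\le CU^2/\Delta .
\end{equation}
In particular, let $K\ge1$, and let $0\le w\le1$ equal one on $[-K,K]$. Then
\begin{equation}\label{window}
m=\frac1L\,\E\sum_lw(\lambda_l/U)^2(n_{l\up}-n_{l\dn})+O(U/K).
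\end{equation}

\subsection{Projection onto the low-energy window}

\begin{lemma}\label{lem:proj}
Let $A_1$ and $A_2$ be polynomials in the fermion operators of orbitals in the range of $Q_0$. Then
\[
\left|\langle A_1J_{is}A_2\rangle-\left\langle A_1c^0_{is}\left(c^{0\dagger}_{i,-s}c^0_{i,-s}+q_i-\tfrac12-v_i\right)A_2\right\rangle\right|\le C\|A_1\|\,\|A_2\|\,\sigma_i .
\]
\end{lemma}

\begin{proof}
Expand the three fermion operators in $J_{is}$, and replace $c^{-\dagger}_{i,-s}c^-_{i,-s}$ by $q_i-c^-_{i,-s}c^{-\dagger}_{i,-s}$. Every term other than those displayed contains an operator from outside the window. Either a factor $c^+$ or $c^{-\dagger}$ can be anticommuted to the far right, or a factor $c^{+\dagger}$ or $c^-$ can be anticommuted to the far left. No further contraction arises, because the three subspaces are orthogonal. Passing $A_1$ or $A_2$ flips the sign of its odd part, which preserves its norm. The Cauchy-Schwarz inequality then bounds each term by $\|A_1\|\|A_2\|\sigma_i$.
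\end{proof}

\subsection{Energy-entropy balance}

Let $T>0$, and let $E_n$ be the eigenvalues of $H$. For an operator $A\ne0$, define a probability measure $\kappa_A$ by giving the point $y=(E_n-E_{n'})/U$ a weight proportional to $e^{-E_n/T}|A_{n'n}|^2$. Then
\begin{equation}\label{kappa}
\int y\,d\kappa_A=-\frac{\langle A^\dagger[H,A]\rangle}{U\langle A^\dagger A\rangle},\qquad
\int e^{y/\tau}d\kappa_A=\frac{\langle AA^\dagger\rangle}{\langle A^\dagger A\rangle}.
\end{equation}
Jensen's inequality yields the Roepstorff-Araki-Sewell inequality \cite{BR},
\begin{equation}\label{EEB}
\langle A^\dagger[H,A]\rangle\ge T\,\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}.
\end{equation}
At $T=0$ it holds with the right side replaced by zero. The commutator enters linearly, so Lemma~\ref{lem:proj} can be used to evaluate it.

\section{Weak-coupling response theory}\label{sec:moments}

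\subsection{Magnetization in the insulator}

We prove Theorem~\ref{thm:main}(a). Take $v=0$, and take $w$ continuous with compact support. By translation invariance, Eq.~\eqref{window} becomes
\begin{equation}\label{mg}
m=\E\langle n_\up(g)-n_\dn(g)\rangle+O(U/K),\qquad g=w(h/U)e_0 .
\end{equation}
Fix all entries of $\mathsf G$ except $\omega$, and write
\begin{equation}
\omega=\Sigma_0+Ut,\qquad \eps=t/Z ,
\end{equation}
with $\Sigma_0$ and $Z$ evaluated on the infinite chain. Let $h_*$ denote $h$ at $t=0$. Almost surely $h_\circ$ is injective, so the kernel of $h_*$ is spanned by $u$.

\subsubsection{The resonant orbital}

On the infinite chain, with $\varphi(z)=e_0-(h_\circ-z)^{-1}\xi$,
\[
G(z)=(h_\circ-z)^{-1}+G_{00}(z)\,|\varphi(z)\rangle\langle\varphi(\bar z)| .
\]
Set $z=U\zeta$ with $\zeta$ nonreal. The spectral theorem gives three limits: $U(h_\circ-z)^{-1}\to0$ strongly, $\varphi(z)\to Z^{1/2}u$ in norm, and $[\Sigma(z)-\Sigma_0]/z\to Z-1$. Thus $(h/U-\zeta)^{-1}\to|u\rangle\langle u|/(\eps-\zeta)$ strongly. The functions $(y-\zeta)^{-1}$ span a dense subspace of $C_0(\mathbb R)$, so
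\begin{equation}\label{strong}
F(h/U)\to F(\eps)\,|u\rangle\langle u|\quad\text{strongly, for all }F\in C_0(\mathbb R).
\end{equation}
The same holds for the ring when $L\to\infty$ is taken first. Hence $\|g\|^2\to w(\eps)^2/Z$. If $w(\eps)>0$, the normalized orbital $\hat g=g/\|g\|$ satisfies
\begin{equation}\label{ghat}
\hat g\to u,\qquad \|(h/U-\eps)\hat g\|\to0 .
\end{equation}

\subsubsection{The effective Hubbard atom}

Abbreviate $c_s=c_s(\hat g)$ and $n_s=n_s(\hat g)$. Let $A_1,A_2$ be fixed polynomials in $c_s$ and $c_s^\dagger$. We evaluate $\langle A_1J_s(\hat g)A_2\rangle$. By Eqs.~\eqref{Jnorm} and \eqref{ghat}, the sites $|i|>R$ contribute an amount that vanishes in the limit when $R\to\infty$ is taken last.

For each remaining site, apply Lemma~\ref{lem:proj} at a fixed $\Delta$ such that $\pm\Delta$ are not eigenvalues of $h_*$. For small $U$, $\hat g$ lies in the range of $Q_0$, and $\sigma_i\to0$ by Eq.~\eqref{sigma}. The projectors converge strongly to those of $h_*$. Sending $\Delta\downarrow0$ afterwards gives
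\[
Q_0e_i\to\bar u_iu,\qquad q_i\to q_i^*=\|\one(h_*<0)e_i\|^2 .
\]
So $c^0_{is}$ can be replaced by $u_ic_s$, and $J_s(\hat g)$ by $c_s\sum_i|u_i|^2(|u_i|^2n_{-s}+q_i^*-\frac12)$. Combining this with Eqs.~\eqref{eom} and \eqref{ghat}, we obtain
\begin{align}
\langle A_1[c_s,H]A_2\rangle&=U\langle A_1[c_s,H_{\rm at}]A_2\rangle+o(U),\label{eff}\\
H_{\rm at}&=(\eps+\eps_H)(n_\up+n_\dn)+P_2\left(n_\up-\tfrac12\right)\left(n_\dn-\tfrac12\right)-x(n_\up-n_\dn).
\end{align}
The Hartree shift $\eps_H=\frac12P_2+\sum_i|u_i|^2(q_i^*-\frac12)$ does not depend on $t$. Complex conjugation gives the analog of Eq.~\eqref{eff} for $c_s^\dagger$.

Label the four occupation states of $\hat g$ by $\beta$, with atomic energies $\mathcal E_\beta$. Let $\pi_\beta$ be any subsequential limit of their probabilities. The matrix unit $A=|\beta'\rangle\langle\beta|$ is a product of the $c_s$ and $c_s^\dagger$. The Leibniz rule and Eqs.~\eqref{EEB} and \eqref{eff} therefore give
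\begin{equation}
(\mathcal E_{\beta'}-\mathcal E_\beta)\,\pi_\beta\ge\tau\,\pi_\beta\ln(\pi_\beta/\pi_{\beta'})\qquad\text{for all }\beta,\beta' .
\end{equation}
For $\tau>0$ this forces $\pi_\beta\propto e^{-\mathcal E_\beta/\tau}$. For $\tau=0$ it forces $\pi$ onto the atomic ground state, which is unique for almost every $t$ if $x\neq0$. (If $x=0$, then $m=0$ by symmetry.) Hence $\langle n_\up-n_\dn\rangle\to M(\eps+\eps_H)$, where
\begin{equation}
M(\eps)=\frac{\sinh(x/\tau)}{\cosh(x/\tau)+e^{-P_2/2\tau}\cosh(\eps/\tau)} .
\end{equation}
At $\tau=0$ this is to be read as $M(\eps)=\one(|\eps|<\frac12P_2+|x|)\operatorname{sgn}x$.

\subsubsection{Disorder average}

The average over $\omega$ is $U\int dt\,p(\Sigma_0+Ut)$. By Eq.~\eqref{avg}, $\int dt\,\|g\|^2=\int w^2$ exactly, and the limit $w(t/Z)^2/Z$ has the same integral. By Scheff\'e's lemma, $\|g\|^2$ then converges in $L^1$ with respect to $t$ and the remaining disorder. It also dominates $|\langle n_\up(g)-n_\dn(g)\rangle|$. We may thus take the limit under the integral in Eq.~\eqref{mg}:
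\begin{equation}
\frac mU=\E\left[p(\Sigma_0)\int d\eps\,w(\eps)^2M(\eps+\eps_H)\right]+O(1/K)+o(1).
\end{equation}
The integral $\int|M|$ is bounded uniformly in $P_2\le1$. As $K\to\infty$ the Hartree shift drops out, leaving $m/U\to\nu[\int M]_F$. At $\tau=0$, $\int M=P_2\operatorname{sgn}x+2x$, which is Eq.~\eqref{m0}. For $\tau>0$, the identity $\int dy/(\cosh\theta+\cosh y)=2\theta/\sinh\theta$ gives $\int M=2\tau\tanh(x/\tau)\,\theta\coth\theta$. This is Eq.~\eqref{mT}.

\subsection{Density of states in the insulator}

We prove Theorem~\ref{thm:main}(b). Take $K$ so large that $F$ is supported in $[-K/2,K/2]$. By Lemma~\ref{lem:exc}, a mode with $|\lambda_l|\ge KU$ contributes at most $CU^2/\lambda_l^2$ to $(c_s(\chi_l),F(\LL/U)c_s(\chi_l))$. As in Eq.~\eqref{mg},
\[
\int F(E/U)\,\varrho(dE)=\E\,\big(c_s(g),F(\LL/U)c_s(g)\big)+O(U/K).
\]
Split $c_s=A_++A_-$, with $A_+=c_sn_{-s}$ and $A_-=c_s(1-n_{-s})$. Up to signs these are matrix units, with atomic frequencies $y_\pm=\eps+\eps_H\pm P_2/2$.

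By Eq.~\eqref{eff} and the Gibbs form of $\pi$, the two integrals in Eq.~\eqref{kappa} for $A=A_\pm$ tend to $y_\pm$ and $e^{y_\pm/\tau}$. Hence
\[
\int\left[e^{(y-y_\pm)/\tau}-1-(y-y_\pm)/\tau\right]d\kappa_{A_\pm}\to0 .
\]
The integrand is positive except at $y_\pm$ and grows at infinity, so $\kappa_{A_\pm}$ concentrates at $y_\pm$. Likewise $\kappa_{A_\pm^\dagger}$ concentrates at $-y_\pm$. Together these give $\|[F(\LL/U)-F(y_\pm)]A_\pm\|_*\to0$. It follows that
\[
(c_s,F(\LL/U)c_s)\to\bar n(\eps+\eps_H)F(y_+)+[1-\bar n(\eps+\eps_H)]F(y_-).
\]
The same disorder average as above yields Eq.~\eqref{dos}.

\subsection{Magnetization in the metal and at the MIT}

We prove Theorem~\ref{thm:main}(c). By Proposition~\ref{prop}(i), now $Z=\infty$ almost surely. We show that the low-energy modes of a Hartree Hamiltonian have Fermi-Dirac occupations, and that they cannot pile up at the Fermi energy.

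\subsubsection{A finite-range Hartree potential}

Fix $\eta_0>0$ and an integer $R$. Let $h^{(i)}$ be the restriction of $h$ to the sites within distance $R$ of $i$, and choose
\begin{equation}
v_i=\Phi(h^{(i)})_{ii}-\tfrac12,\qquad \Phi(\lambda)=\tfrac12-\pi^{-1}\arctan(\lambda/\eta_0).
\end{equation}
Take $\Delta=K'U\le\eta_0$ with $K'>K$, and put $\rho_i=\|Q_0e_i\|^2$. We claim that
\begin{equation}\label{X}
\rho_0+\left|q_0-\tfrac12-v_0\right|\le X\equiv\min\left\{2,\ \frac8{\sqrt{Z(\eta_0)}}+\frac U{\eta_0}+\int_{\eta_0}^\infty\frac{d\eta}{\eta^2}\,|\Sigma(i\eta)-\Sigma_R(i\eta)|\right\},
\end{equation}
where $\Sigma_R$ is the self-energy \eqref{schur} of $h^{(0)}$.

Indeed, Eqs.~\eqref{avg} and \eqref{compare} give $\rho_0\le5/Z(\eta_0)$. Since $|\one(\lambda\le-\Delta)-\Phi(\lambda)|\le2\eta_0/|\lambda-i\eta_0|$, they also give $|q_0-\Phi(k)_{00}|\le3Z(\eta_0)^{-1/2}$. Next,
\[
\Phi(h)_{00}=\tfrac12-\pi^{-1}\int_{\eta_0}^\infty d\eta\,\operatorname{Re}G_{00}(i\eta).
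\]
Replacing $h$ by $k$ changes the integrand by at most $U/2\eta^2$. Replacing it by $h^{(0)}$ changes it by at most $|\Sigma-\Sigma_R|/\eta^2$. This proves Eq.~\eqref{X}.

The bound $X$ is independent of $\omega$. By dominated convergence, $\E X\to0$ under the successive limits $L\to\infty$, $U\downarrow0$, $R\to\infty$, $\eta_0\downarrow0$.

\subsubsection{Level density of the Hartree Hamiltonian}

Fix $R$ and $\eta_0$, and let $z=U\zeta$ with $\im\zeta>0$ fixed. Define $k'=h+Uv'$, where $v'$ is $v$ computed with $\omega$ set to zero. Denote the resolvents of $k$ and $k'$ by $G^k$ and $G'$. Only the $00$ entry of $k'$ depends on $\omega$, so $\E\im G'_{00}(z)\le\pi p_0$. Moreover $v-v'$ is supported on $|j|\le R$, so
\begin{equation}\label{diff}
|G^k_{00}(z)-G'_{00}(z)|\le U\sum_{|j|\le R}|G^k_{0j}(z)|\,|G'_{j0}(z)| .
\end{equation}

We have $|G^k_{0j}|^2\le D_0D_j$, where $D_j=\int d\mu_j^k/|\lambda-z|$. Split this integral at $|\lambda|=NU$, with $N\ge\max(1,2|\zeta|)$. Eq.~\eqref{compare} and Cauchy-Schwarz give
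\[
D_j\le\frac{5W_j(NU)}{U\im\zeta}+\frac{2\sqrt{5W_j(NU)}}{NU}.
\]
By Eq.~\eqref{avg},
\[
U\,\E D_j^2\le C_\zeta\left\{N\,\E[1/Z(NU)]+1/N\right\}.
\]
Letting $U\downarrow0$ and then $N\to\infty$ shows that $U\,\E D_j^2\to0$. The same bound holds for $k'$, because Eq.~\eqref{compare} holds for any potential with $|v_i|\le\frac12$. So the mean of Eq.~\eqref{diff} vanishes, and
\begin{equation}\label{wegner}
\E\im G^k_{00}(U\zeta)\le\pi p_0+o(1)\qquad\text{whenever }\im\zeta>0 .
\end{equation}
Every vague limit point of the measures $U^{-1}\E\mu_0^k(U\,dy)$ therefore has density at most $p_0$.

\subsubsection{Fermi-Dirac occupations}

Fix $s$, and define $r_l=\langle c_s^\dagger(\chi_l)J_s(\chi_l)\rangle$ and $r_l'=\langle J_s(\chi_l)c_s^\dagger(\chi_l)\rangle$. Primed sums will run over $|\lambda_l|\le KU$. Let $\Theta=\sum_l'e^{i\phi_l}|\chi_l\rangle\langle\chi_l|$, with phases chosen so that $e^{i\phi_l}r_l=|r_l|$. Lemma~\ref{lem:proj} gives
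\[
{\sum_l}'|r_l|=\sum_i\langle c_s^\dagger(\Theta e_i)J_{is}\rangle
\le\sum_i\|\Theta e_i\|\left(C\sigma_i+\rho_i^{1/2}X_i\right),
\]
where $X_i$ is the translate of $X$ to site $i$. Here $\|\Theta e_i\|^2=\mu_i^k([-KU,KU])\le\rho_i$. The same argument applies to $r_l'$.

Use Cauchy-Schwarz and Eq.~\eqref{sigma} for the first term, and Eqs.~\eqref{avg} and \eqref{compare} for the second. The result is
\begin{equation}\label{rbound}
\frac1L\,\E{\sum_l}'(|r_l|+|r_l'|)\le\gamma U,\qquad \gamma=C\left(\sqrt{K/K'}+K'\,\E X\right).
\end{equation}
At fixed $K$, the limiting value of $\gamma$ can be made arbitrarily small. One chooses first $K'$, then $\eta_0$, then $R$.

Put $y_l=\lambda_l/U-sx$ and $n=n_{ls}$. Eq.~\eqref{EEB}, applied to $c_s(\chi_l)$ and to its adjoint, gives
\[
n\left[y_l+\tau\ln\frac n{1-n}\right]\le|r_l|,\qquad -(1-n)\left[y_l+\tau\ln\frac n{1-n}\right]\le|r_l'| .
\]
For $\tau>0$, the bracket vanishes at $n=f(y_l)$ and has slope at least $4\tau$. Hence
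\begin{equation}
4\tau\,[n-f(y_l)]^2\le|r_l|+|r_l'|\quad(\tau>0),\qquad |y_l|\,|n-f(y_l)|\le|r_l|+|r_l'|\quad(\tau=0).
\end{equation}

The mean number of modes in the primed sum is at most $CKUL$. For $\tau>0$, Cauchy-Schwarz bounds $(UL)^{-1}\E\sum_l'|n_{ls}-f(y_l)|$ by $C(K\gamma/\tau)^{1/2}$. For $\tau=0$, we count the modes with $|y_l|<\delta$ by Eq.~\eqref{wegner}, and obtain the bound $\gamma/\delta+C\delta+o(1)$ for any $\delta>0$. Both bounds can be made arbitrarily small.

We may therefore insert Fermi-Dirac occupations in Eq.~\eqref{window}, taking $w$ to be the indicator of $[-K,K]$. Eq.~\eqref{wegner} then gives
\[
\limsup\frac{|m|}U\le p_0\int dy\,|f(y-x)-f(y+x)|+\frac CK=2p_0|x|+\frac CK .
\]
Sending $K\to\infty$ completes the proof of Theorem~\ref{thm:main}.

\section{Absence of spin-glass order at positive temperature}\label{sec:SG}

We prove Theorem~\ref{thm:SG} by the Mermin-Wagner method \cite{MW}. As in classical spin glasses \cite{vEF}, disorder averaging makes the cost of a spin twist depend on the variance of the couplings.

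Fix a site $j$ at distance $r\ge1$ from $0$. Let $\Lambda=\sum_i\vartheta_iS_i^z$, with $\vartheta_0=1$ and $\vartheta_j=0$, and let $A=S_0^yS_j^x$. Then $[\Lambda,A]=-iS_0^xS_j^x$ and $\|A\|\le\frac14$. Bogoliubov's inequality,
\[
|\langle[\Lambda,A]\rangle|^2\le\frac1{2T}\langle\{A,A^\dagger\}\rangle\,\langle[\Lambda,[H,\Lambda]]\rangle ,
\]
and spin rotation symmetry give $\langle S_0^zS_j^z\rangle^2\le\langle[\Lambda,[H,\Lambda]]\rangle/16T$. The Hubbard term commutes with $\Lambda$, so
\[
[\Lambda,[H,\Lambda]]=-\frac14\sum_{i,i'}(\vartheta_i-\vartheta_{i'})^2h_{ii'}O_{ii'},\qquad O_{ii'}=\sum_sc^\dagger_{is}c_{i's}.
\]

Gaussian integration by parts gives $\E[h_{ii'}\langle O_{ii'}\rangle]=a(|i-i'|)^2\,\E\,\partial\langle O_{ii'}\rangle/\partial\bar h_{ii'}$. The derivative is $-1/T$ times a connected Duhamel correlator, which lies between $0$ and $\|O_{ii'}\|^2\le4$. Therefore
\begin{equation}\label{twist}
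\E\langle S_0^zS_j^z\rangle^2\le\frac1{16T^2}\sum_{i,i'}a(|i-i'|)^2(\vartheta_i-\vartheta_{i'})^2 .
\end{equation}

For $\alpha\ge1$ we have $a(d)\le b/d$. Choose $\vartheta_i=\max\{0,1-\ln(1+|i|)/\ln(1+r)\}$, and use $|i-i'|\ge\big||i|-|i'|\big|$. The sum in Eq.~\eqref{twist} is then at most
\[
\frac{Cb^2}{\ln^2(1+r)}\sum_{n=0}^{r-1}\sum_{d\ge1}\frac1{d^2}\ln^2\left(1+\frac d{1+n}\right)\le\frac{C'b^2}{\ln(1+r)},
\]
because the inner sum is at most $(1+n)^{-1}\int_0^\infty y^{-2}\ln^2(1+y)\,dy$. Finally, $\langle q^2\rangle=L^{-2}\sum_{ij}\langle S_i^zS_j^z\rangle^2$. This proves the theorem.

\section{Conclusion}\label{sec:conc}

In the full PRBM-Hubbard model, the leading weak-coupling density of local moments is $U\nu[P_2]_F$. It is nonzero exactly when the Fermi level is localized, and its coefficient vanishes continuously at $\alpha=1$. This establishes, beyond mean-field theory, the origin of moments in typical states proposed in Ref.~\cite{ZF}. On the scale $U$ the moments are free, and for $\alpha\ge1$ they do not freeze at any positive temperature.

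The proof of Theorem~\ref{thm:main} does not use the power law or the dimension. It applies equally to the Anderson-Hubbard model on $\mathbb Z^d$ with a Gaussian potential, whenever $Z<\infty$ almost surely or $Z=\infty$ almost surely.

Several questions lie below the resolution of these results. Our remainders are $o(U)$ with no rate, and they are not uniform as $\alpha\downarrow1$. For $\alpha\le1$, Theorem~\ref{thm:main}(c) allows a density $o(U)$ of moments, such as rare regions or Finkel'stein's instability would produce. Finding the power of $U$ at $\alpha=1$ should require multifractal information.

In the insulator, Eq.~\eqref{m0} shows that any fixed fraction of $U$ is a large enough field to polarize the moments. Whether exchange on smaller scales selects a spin glass or a singlet state at $T=0$ and $B=0$ remains open.

\appendix
\section{Properties of the non-interacting model}

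\subsection{The infinite chain}

For $\alpha>1/2$, the columns of $h$ are almost surely square summable. The operator is essentially self-adjoint on finitely supported vectors, by a standard trace argument. Let $\Pi$ project onto the orthogonal complement of the range of $h\pm i$. Then $\sum_j\Pi_{0j}h_{j0}=\mp i\,\Pi_{00}$. The mean of the left side converges absolutely, and it is real by translation invariance. Hence $\E\Pi_{00}=0$ and $\Pi=0$.

Essential self-adjointness passes to $h_\circ$ and to every value of $\omega$, because these differ from $h$ by bounded operators. Ring matrices as $L\to\infty$, restrictions to growing intervals, and matrices with converging exponents $\alpha$ all converge almost surely on each $e_j$. They therefore converge in the strong resolvent sense, and so do their minors. Spectral averaging at every site shows that $h$ and $h_\circ$ are almost surely injective.

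\subsection{Proof of Proposition \ref{prop}}

(i) Let $Y_j=\int\lambda^{-2}d\mu_j$. It is finite exactly when $e_j$ is in the range of $h$, and then equals $\|h^{-1}e_j\|^2$. Put $S=\sum_ja(|j|)^2Y_j$, and define $Y_j^\circ$ and $S^\circ$ likewise for $h_\circ$. We show that the events $\{S<\infty\}$ and $\{Z<\infty\}$ agree almost surely.

If $Y_0<\infty$, then $\psi=h^{-1}e_0$ has $\psi_0\ne0$, because $h_\circ$ is injective. Thus $\xi$ lies in the range of $h_\circ$, and $Z<\infty$.

Conversely, given $h_\circ$, the quantity $Z(\eta)-1$ is a positive Gaussian quadratic form. Its mean $S^\circ_\eta$ increases to $S^\circ$ as $\eta\downarrow0$. Diagonalizing the form gives $\E[e^{1-Z(\eta)}\,|\,h_\circ]\le1/(1+S_\eta^\circ)$. So $Z<\infty$ implies $S^\circ<\infty$ almost surely. In that case, with $\varphi=Z^{1/2}u$ and $\omega\ne\Sigma_0$,
\[
h^{-1}e_j=h_\circ^{-1}e_j+\frac{\bar\varphi_j\,\varphi}{\omega-\Sigma_0},
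\]
where the first term is absent for $j=0$. Hence $S<\infty$.

The event $\{S<\infty\}$ is translation invariant, because $a(r+1)/a(r)$ is bounded above and below. By ergodicity its probability is zero or one.

(ii) We count resonances, in the spirit of Refs.~\cite{Levitov,AW}. Suppose that $\alpha\le1$ and $Z<\infty$. Then $S<\infty$, so $\sum_{j\ge1}Y_j/j^2<\infty$. By Kronecker's lemma,
\[
X_n\equiv\sum_{j=1}^nW_j(1/n)\le n^{-2}\sum_{j=1}^nY_j\to0\quad\text{almost surely}.
\]
On the other hand, $\E X_n=\E\im G_{00}(i/n)$. Apply Eq.~\eqref{strong} with $F(y)=1/(1+y^2)$ and $U=1/n$. Fatou's lemma then gives $\liminf\E X_n\ge\pi\nu>0$.

Let $\Gamma=[G(i/n)-G(i/n)^\dagger]/2i$. Minami's estimate \cite{Minami}, valid also for complex hopping \cite{GV}, states that $\E[\Gamma_{ii}\Gamma_{jj}-|\Gamma_{ij}|^2]\le\pi^2p_0^2$. Since $0\le\Gamma\le n$, we have $n^{-2}\sum_{i,j=1}^n|\Gamma_{ij}|^2\le X_n$. Thus
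\[
\E X_n^2\le\pi^2p_0^2+\E X_n\le\pi^2p_0^2+\pi p_0 .
\]
So $X_n$ is uniformly integrable, and $\E X_n\to0$. This is a contradiction.

(iii) This is the Aizenman-Molchanov argument \cite{AM}. Choose $\kappa\in(1/\alpha,1)$, and let $C_\kappa=\sup_{z\in\mathbb C}\E|\omega-z|^{-\kappa}<\infty$. For the restriction of $h$ to a finite set $\mathcal D$, let $\chi(\mathcal D,i)=\sum_j\E|G^{\mathcal D}_{ij}(i\eta)|^\kappa$.

For $j\ne i$ we have $G^{\mathcal D}_{ij}=-G^{\mathcal D}_{ii}\sum_lh_{il}G^{\mathcal D\setminus i}_{lj}$. Averaging first over $h_{ii}$ and then over $h_{il}$ gives
\[
\chi(\mathcal D,i)\le C_\kappa\Big[1+\sum_{l\ne i}a(|i-l|)^\kappa\chi(\mathcal D\setminus i,l)\Big].
\]
If $2C_\kappa b^{\alpha\kappa}\sum_{r\ge1}r^{-\alpha\kappa}<1$, induction on $|\mathcal D|$ bounds $\chi$ uniformly in $\mathcal D$ and $\eta$. Fatou's lemma gives $\E Y_0^{\kappa/2}<\infty$, and so $Z<\infty$.

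(iv) Suppose that the Fermi level is localized. Let $\mathsf F=(1+h^2/U^2)^{-1}$, so that $\mathsf F_{jj}=W_j(U)$. Translation invariance and Eq.~\eqref{avg} give
\[
\E\sum_j|\mathsf F_{0j}|^2\mathsf F_{jj}=\E[(\mathsf F^2)_{00}\mathsf F_{00}]\le\E W_0(U)^2\le\pi p_0U\,\E[1/Z(U)] .
\]
Divide by $U$. By Eq.~\eqref{strong} and Fatou's lemma, the lower limit of the left side is at least $\NN\int(1+y^2)^{-3}dy=3\pi\NN/8$. Therefore
\[
\NN\le\tfrac83\,p_0\,\E[1/Z]\le\tfrac83\,p_0\,\E[1/Z(\eta)]\qquad\text{for every }\eta>0 ,
\]
and this is trivially true when $\NN=0$. At fixed $\eta$, the last expression is continuous in $\alpha$. At $\alpha=1$ it tends to zero as $\eta\downarrow0$, by part (ii). Hence $\NN\to0$ as $\alpha\downarrow1$.

\end{document}
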